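\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\RCat}{\mathbf{RCat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\begin{document}

\title{Rooted pasting diagrams and the weak units conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pasting diagram is \emph{rooted} if, like a tree of opetopes, it ends in a single cell. We prove that, for every $n$, the standard $(\infty,n)$-categories are modelled by globular sets in which rooted diagrams have composites, associativity and interchange hold strictly, and only the units are weak. This is a form of Simpson's weak units conjecture. The proof rests on a coherence theorem: the free weak $\omega$-category on a rooted computad is strict.
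\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The opetopic theory of Baez and Dolan \cite{bd} seeks to define weak $n$-categories without writing down any coherence axioms. Cells have many inputs and one output, so that pasting diagrams are trees, and coherence is left to universal properties. Cheng \cite{che} used the description by trees to construct the category of opetopes and to show that opetopic sets are the presheaves on it. These are also the many-to-one computads (see \cite{hot}).

A different way of avoiding coherence axioms was proposed by Simpson \cite{sim}. Having shown that strict $3$-groupoids do not model all homotopy $3$-types, he conjectured that every weak $n$-category is equivalent to one in which associativity and interchange are strict and only the units are weak. As Henry explains in \cite{hen}, the conjecture has several forms, since in the absence of units one must decide which diagrams are to have composites. Kock \cite{koc} gave one formulation, and Joyal and Kock \cite{jk} proved a case of it in dimension $3$. Henry \cite{hen} proved the conjecture for $\infty$-groupoids, with composites for the diagrams that have spherical boundary. Chanavat and Hadzihasanovic \cite{ch} proved a theorem of the same kind for their diagrammatic $(\infty,n)$-categories. However, these are not known to agree with the standard ones, and Chanavat \cite{cha} conjectures only that they form a localisation of them. To our knowledge the literature contains no form of the conjecture proved for the standard models in all dimensions.

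In this paper we prove such a form, with the composable diagrams suggested by the opetopic theory. The feature of an opetopic pasting diagram that we keep is that it has a \emph{root}, a last cell into which everything else is composed. A \emph{rooted algebra} is a globular set with a composite for each rooted diagram, satisfying all the equations between these composites that hold in strict $\omega$-categories. It is a \emph{rooted $(\infty,n)$-category} if it has weak units and its cells above dimension $n$ are weakly invertible; this is a property, phrased with a version of the `balanced' condition of Baez and Dolan. Our main result, Theorem~\ref{main}, is the following.

\begin{quote}\itshape
For each $n\geq 0$, the $\infty$-category of $(\infty,n)$-categories is the localisation of the ordinary category of rooted $(\infty,n)$-categories at the weak equivalences.
\end{quote}

\noindent In particular every weak $n$-category, and every homotopy $n$-type, is presented by such a structure on an $n$-dimensional globular set (Corollary~\ref{trunc}). As in \cite{hen} and \cite{ch}, a bare horizontal composite of $2$-cells is not an operation; it is formed by following it with a weak unit. Nor is every diagram with spherical boundary rooted. So we make no claim about the forms of the conjecture that use these larger classes of diagrams.

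In Section~\ref{computads} we study computads whose generators have rooted source and target, and prove that the free strict $\omega$-category on such a computad is also free as a weak $\omega$-category. Theorems of this type were proved under acyclicity hypotheses by Campion \cite{cam} and Chanavat \cite{cha}; for the spaces of diagrams that arise in general see \cite{mod}. Our proof is independent of theirs. We show that in every dimension the rewrites of a diagram form a non-positively curved cube complex. For rewrites of words this is a theorem of Farley \cite{far}, and directed paths in such complexes were studied by Goubault and Mimram \cite{gm}.

In Section~\ref{cats} we define rooted $(\infty,n)$-categories and prove the main result. The coherence theorem lets us cover any $(\infty,n)$-category by a free rooted algebra. Conversely we show that, if a free rooted algebra has weak units, then formally inverting its equivalences creates no new cells.

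Several of the definitions adapt ideas of other authors. Defining algebras by a restricted class of computads is Henry's method \cite{hen}. Invertibility by division is used in \cite{kv}, units are obtained from universal cells in \cite{had}, and fibrewise surjections come from Makkai \cite{mak}.

\subsubsection*{Terminology}

\begin{enumerate}
\item[i)] For $k$-cells $f$ and $g$ we write $g\circ f$ for the composite along a $(k-1)$-cell, with $f$ first. For parallel $(k-1)$-cells $s,t$ of $X$ we write $X(s,t)$ for the iterated hom, whose objects are the $k$-cells $s\to t$. By convention there is just one pair of $(-1)$-cells, and its hom is $X$.

\item[ii)] $\Cat_n$ is the $\infty$-category of $(\infty,n)$-categories, obtained from spaces by iterated enrichment \cite{gh}; it agrees with the other standard models \cite{bsp}. For $m\geq n$, an \emph{$(m,n)$-category} is an object of $\Cat_n$ in which the $m$-cells with any given boundary form a discrete space. Weak $n$-categories are $(n,n)$-categories. $\Cat_\omega$ is the limit of the $\Cat_n$ along the functors discarding non-invertible cells. Each $\Cat_n$ is a full subcategory of it, closed under colimits.

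\item[iii)] $FS$ is the free strict $\omega$-category on a computad $S$. Its only isomorphisms are identities, so it is also an object of $\Cat_\omega$. We write $S_{\leq k}$ and $S_{<k}$ for skeleta, $D_k$ for the $k$-globe and $\partial D_k$ for its boundary. The \emph{degree} of a $k$-cell in a $k$-generator $g$ is the number of times $g$ appears in any expression for it.
\end{enumerate}

\section{Rooted computads}\label{computads}

In this section we prove the coherence theorem. We first explain why roots matter, then set up a language for subdiagrams, and then collect what we need about cube complexes.

\subsection{Informal description of rooted cells}

Take $2$-cells $\alpha:f\to f'$ and $\beta:g\to g'$ side by side, and a $2$-cell $\gamma$ whose source is the path $f'g'$. Writing $*$ for horizontal composition, $\gamma\circ(\alpha*\beta)$ is rooted, with root $\gamma$, whereas $\alpha*\beta$ is not. The interchange law
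\[\bigl(\gamma\circ(\alpha*g')\bigr)\circ(f*\beta)\;=\;\bigl(\gamma\circ(f'*\beta)\bigr)\circ(\alpha*g)\]
involves only rooted composites.

In a general pasting diagram, two disjoint subdiagrams may each be collapsible to a single cell without being collapsible together. For example, in $(\alpha'\circ\alpha)*(\beta'\circ\beta)$ we can collapse $\alpha*\beta'$ or $\alpha'*\beta$, but collapsing both would create a cycle. The idea is that this cannot happen to rooted subdiagrams, because the only way out of such a subdiagram is through its root.

\subsection{Formal description of rooted cells}

\begin{definition}
Let $S$ be a computad. Every $0$-cell of $FS$ is \emph{rooted}. For $k\geq1$, a $k$-cell is \emph{rooted} if it has the form $g\circ h$, where $g$ is a $k$-generator and $h$ is any $k$-cell, possibly an identity. The computad is \emph{rooted} if the source and target of each generator are rooted.
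\end{definition}

For example, a non-empty tree of many-to-one cells is its root composed with the rest of the tree. So an opetopic set without nullary cells is a rooted computad. In general, however, the target of a generator may be a composite.

From now on all computads are rooted. We write $S[x_1,\ldots,x_r]$ for the result of adjoining $k$-generators with rooted sources and targets. A \emph{$k$-context with $r$ holes} is a $k$-cell $c$ of $FS[x_1,\ldots,x_r]$ having degree one in each $x_i$. The context $x_1$ is called \emph{trivial}. Given $k$-cells $p_i$ parallel to $x_i$, substitution gives a $k$-cell $c[p_1,\ldots,p_r]$. We may equally evaluate $c$ on higher cells, and by interchange this makes $c[-,\ldots,-]$ a strict functor from a product of homs to a hom.

We will see that the source and target of a rooted cell are rooted. In the induction below, this is known for $k$-cells before the next definitions are used in dimension $k$.

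\begin{definitions}
Let $f$ be a $k$-cell of $FS$.
\begin{itemize}
\item An \emph{occurrence} in $f$ of a rooted $k$-cell $p$ is a context $c$ with one hole such that $c[p]=f$.
\item An \emph{event} of $f$ is a pair $(g,c)$, where $g$ is a $k$-generator, called the \emph{label}, and $c$ is an occurrence of $g$ in $f$. We write $E(f)$ for the set of events.
\item For a context $c$ we form $E(c)$ in $S[x_1,\ldots,x_r]$, and write $E^\circ(c)$ for the set of events with labels in $S$.
\end{itemize}
\end{definitions}

For rooted $p_1,\ldots,p_r$ there is a map
\begin{equation}\label{events}
E^\circ(c)\sqcup E(p_1)\sqcup\cdots\sqcup E(p_r)\lra E(c[p_1,\ldots,p_r]).
\end{equation}
On $(g,d)\in E^\circ(c)$ it substitutes $p_i$ for $x_i$ in $d$, and it sends $(g,d)\in E(p_i)$ to $(g,c[p_1,\ldots,d,\ldots,p_r])$. These maps are compatible with iterated substitution, since substitution is associative. The \emph{support} of an occurrence of $p$ in $f$ is the image of $E(p)$ in $E(f)$.

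\subsection{Directed cube complexes}

A cube complex is \emph{non-positively curved} if the link of each vertex is a flag simplicial complex; we make no finiteness assumptions. It is \emph{directed} if its edges are given directions so that opposite edges of each square agree. A \emph{square move} on a directed edge path replaces two consecutive sides of a square by the other two. The vertices, and the directed paths modulo square moves, form the \emph{path category} $P(K)$ of a directed complex $K$. Replacing each $r$-cube by $(\Delta^1)^r$ gives a simplicial set, the \emph{triangulation} of $K$.

\begin{lemma}\label{cubes}
Let $K$ be a non-positively curved directed cube complex.
\begin{enumerate}
\item Let $f$ be a morphism of $P(K)$. Matching opposite sides in each square move identifies, consistently, the positions in all paths representing $f$. The resulting finite set has a partial order for which the representing paths correspond bijectively to linear extensions, and factorisations $f=f_j\circ\cdots\circ f_0$ correspond bijectively to chains of down-sets $D_1\subseteq\cdots\subseteq D_j$.
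\item The Segal space generated by the triangulation of $K$ is the nerve of $P(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $K$ is connected, with fundamental group $G$. The universal cover $\tilde K$ is a CAT(0) cube complex, and we use the following standard facts about these \cite{sag,chep,lea}. Each hyperplane cuts $\tilde K$ in two. An edge path is geodesic if and only if it crosses no hyperplane twice, and geodesics with the same ends are related by square moves. The vertices on geodesics from $u$ to $v$ correspond to the down-sets of a partial order on the set $H(u,v)$ of hyperplanes separating $u$ from $v$. This order is discrete precisely when $u$ and $v$ are opposite corners of a cube.

All edges crossing a given hyperplane are directed from the same side. So directed paths are geodesic, and any geodesic with the same ends as a directed path is directed. Thus $P(\tilde K)$ is a poset $\Pi$, in which the interval $[u,v]$ is the lattice of down-sets of $H(u,v)$. Since $G$ acts freely on $\Pi$ with quotient $P(K)$, this proves (1).

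For (2), the triangulation of $\tilde K$ consists of the chains in $\Pi$ whose ends are opposite corners of a cube. We add the nerves of the other intervals $[u,v]$ in order of length. Each step is a pushout of
\[(\Delta^0\star O)\cup_O(O\star\Delta^0)\lra\Delta^0\star O\star\Delta^0,\]
where $O$ is the nerve of the poset of non-empty proper down-sets of $H(u,v)$. The set $M$ of minimal elements is such a down-set, and the inclusions $D\supseteq D\cap M\subseteq M$ show that $O$ is contractible. Hence $O$ is an anodyne extension of a point. When $O$ is a point the displayed map is $\Lambda^2_1\to\Delta^2$, and attaching a simplex to $O$ along $\Lambda^j_i$ contributes the inner horn $\Lambda^{j+2}_{i+1}\to\Delta^{j+2}$. So the displayed map is inner anodyne.

The triangulation of $\tilde K$ therefore includes into the nerve of $\Pi$ by an inner anodyne map, and such maps induce equivalences of generated Segal spaces \cite{jt}. Since $G$ acts freely on both sides, the quotients are homotopy quotients, and (2) follows.
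\end{proof}

\subsection{The coherence theorem}

For $k\geq1$ we define a directed cube complex $K_k(S)$. An $r$-cube is a tuple $(C;g_1,\ldots,g_r)$, where the $g_i$ are $k$-generators and $C$ is a $(k-1)$-context whose $i$th hole is parallel to $s(g_i)$; tuples are taken up to simultaneous permutation of holes and generators. The two faces in the $i$th direction are obtained by substituting $s(g_i)$ and $t(g_i)$. So the vertices are the $(k-1)$-cells of $FS$, and $(C;g)$ is an edge from $C[s(g)]$ to $C[t(g)]$.

We also recall some facts from \cite[Sections 4 and 5]{gh}. For a presentable cartesian closed $\infty$-category $\cl V$, let $\Gamma\cl V$ be the $\infty$-category of $\cl V$-enriched categories with no completeness condition imposed. It is again presentable and cartesian closed. A product-preserving left adjoint $\cl V\to\cl V'$, applied to homs, gives a product-preserving left adjoint $\Gamma\cl V\to\Gamma\cl V'$. If $\cl S$ denotes spaces, then $\Gamma\cl S$ consists of the Segal spaces. The $\infty$-category $\Gamma^k\cl S$ contains the strict $k$-categories as a full subcategory, and $\Cat_k$ as a reflective subcategory.

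We prove the next two propositions together, for all rooted $S$ at once, by induction on $k$.

\begin{proposition}\label{free}
Let $k\geq1$. Then $K_k(S)$ is non-positively curved, and its path category is the category of $(k-1)$-cells and $k$-cells of $FS$, with the edge $(C;g)$ corresponding to $C[g]$. Moreover the pushout constructing $FS_{\leq k}$ from $FS_{<k}$ is a pushout in $\Gamma^k\cl S$.
\end{proposition}

\begin{proposition}\label{occ}
Let $k\geq0$, let $f$ be a $k$-cell, and let $p,p_1,\ldots,p_r$ be rooted $k$-cells.
\begin{enumerate}
\item The maps \eqref{events} are bijections. The number of events of $f$ labelled $g$ is the degree of $f$ in $g$; in particular $E(p)$ is non-empty.
\item Filling all holes but one gives a bijection from the contexts $c$ with $c[p_1,\ldots,p_r]=f$ to the tuples of occurrences of $p_1,\ldots,p_r$ in $f$ with pairwise disjoint supports.
\item For a context $c$ with one hole, $c[p]$ is rooted if and only if $c$ is rooted.
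\end{enumerate}
\end{proposition}

\begin{theorem}\label{coh}
Let $S'$ be obtained from a rooted computad $S$ by adjoining a set of $k$-generators with rooted sources and targets. Then $FS'$ is the pushout of
\[FS\longleftarrow\coprod\partial D_k\lra\coprod D_k\]
in $\Cat_\omega$. In particular, the free weak $\omega$-category on a rooted computad is the free strict one.
\end{theorem}

Proposition~\ref{occ} is clear for $k=0$: a $0$-cell has exactly one event, and the only context with a hole is the trivial one. So let $k\geq1$, and assume both propositions in lower dimensions.

\begin{proof}[Proof of Proposition \ref{free}]
We use Proposition~\ref{occ} in dimension $k-1$. An end of an edge at a vertex $v$ consists of a generator $g$, a choice of source or target, and an occurrence of the chosen cell in $v$. By parts (1) and (2), permutations act freely on the tuples defining cubes, and the corners of cubes at $v$ are precisely the finite sets of such ends with pairwise disjoint supports. So the link of $v$ is a flag simplicial complex.

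Let $\cl P$ be the $\infty$-category of simplicial spaces, and let $\Sigma:\cl P\to\Gamma^{k-1}\cl P$ be the $(k-1)$-fold suspension. Thus $\Sigma Y$ has the cells of $\partial D_{k-1}$, with hom $Y$ between the top two; when $k=1$ it is $Y$ itself. Regard $FS_{<k}$ as an object of $\Gamma^{k-1}\cl P$ whose top homs are constant, and let $B$ be the pushout of
\[FS_{<k}\longleftarrow\coprod_g\Sigma\,\partial\Delta^1\lra\coprod_g\Sigma\,\Delta^1,\]
where $g$ runs over the $k$-generators.

Evaluation at $[m]$ is a product-preserving left adjoint $\cl P\to\cl S$, so we may compute $B$ one simplicial level at a time. At level $m$ we attach to $FS_{<k}$, in $\Gamma^{k-1}\cl S$, a $(k-1)$-cell $x_{g,a}$ parallel to $s(g)$ for each $g$ and each non-constant $a:[m]\to[1]$. By induction, or trivially if $k=1$, the result is the strict $(k-1)$-category $F(S_{<k}[x_{g,a}])$. So the top homs of $B$ are simplicial sets. Let $Y$ be their disjoint union.

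An $m$-simplex of $Y$ is a $(k-1)$-cell of $F(S_{<k}[x_{g,a}])$. Apply Proposition~\ref{occ}(2) to those of its events that are labelled by new generators. This expresses it, uniquely up to permutation, as
\[C[x_{g_1,a_1},\ldots,x_{g_r,a_r}],\]
where by part (1) the context $C$ has degree zero in the new generators. So $C$ is a context in $S$. (The inclusion of contexts in $S$ is injective, as substituting $s(g)$ for $x_{g,a}$ retracts it.) Now $(a_1,\ldots,a_r)$ is precisely an $m$-simplex of $(\Delta^1)^r$ lying in no proper face. A simplicial operator acts on each $a_i$, substituting $s(g_i)$ or $t(g_i)$ if the result is constant. Therefore $Y$ is the triangulation of $K_k(S)$.

The reflection $\cl P\to\Gamma\cl S$ onto Segal spaces is also a product-preserving left adjoint \cite{rez}. Applying it to the top homs of $B$ thus gives the result of attaching the $k$-generators to $FS_{<k}$ in $\Gamma^k\cl S$. By Lemma~\ref{cubes}(2) this is a strict $k$-category, whose $(k-1)$-cells and $k$-cells form $P(K_k(S))$. Since strict $k$-categories form a full subcategory, it is also the strict pushout $FS_{\leq k}$.
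\end{proof}

Combining this with Proposition~\ref{occ}(3) in dimension $k-1$, we obtain the following.
\begin{equation}\label{bdry}
\mbox{The source of a $k$-cell is rooted if and only if its target is.}
\end{equation}
The target of a rooted cell is the target of a generator. So rooted $k$-cells have rooted source and target, as promised, and all the vertices and contexts along a path representing such a cell are rooted.

\begin{proof}[Proof of Proposition \ref{occ}]
\emph{Events.} By Proposition~\ref{free} for $S[x]$, an event of $f$ labelled $g$ is given by a path in $K_k(S[x])$ with exactly one edge labelled $x$, modulo square moves. Equivalently it is a path representing $f$ with one marked edge labelled $g$, modulo square moves that carry the mark along. So $E(f)$ is the poset of Lemma~\ref{cubes}(1), and the statement about degrees follows.

Suppose $f=c[p]$. Choose a path for $c$, and let $(C;x)$ be the edge labelled by the hole. Choose a path $(C_1;g_1),\ldots,(C_j;g_j)$ for $p$ with $C_j$ trivial, as we may since $p$ is rooted. Replacing $(C;x)$ by
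\begin{equation}\label{inner}
(C[C_1];g_1),\ \ldots,\ (C[C_j];g_j)
\end{equation}
gives a path for $f$, and \eqref{events} is the evident bijection of positions. Filling holes one at a time proves (1).

\smallskip
\emph{Wires.} Next we describe the order on $E(f)$. By part (1) in dimension $k-1$, the two ends of an edge $(C;g)$ have sets of events
\[E^\circ(C)\sqcup E(s(g))\qquad\mbox{and}\qquad E^\circ(C)\sqcup E(t(g)).\]
We say that the edge \emph{consumes} $E(s(g))$, \emph{produces} $E(t(g))$ and \emph{carries} $E^\circ(C)$. Given a path for $f$ and $e,e'\in E(f)$, we say that there is a \emph{wire} from $e$ to $e'$ if something produced by $e$ is carried along the path until it is consumed by $e'$.

Both routes round a square $(C;g_1,g_2)$ carry $E^\circ(C)$, and on both routes the edge in direction $i$ consumes $E(s(g_i))$ and produces $E(t(g_i))$. So square moves do not change the wires. By part (2) in dimension $k-1$, two consecutive edges can be exchanged by a square move if and only if there is no wire from one to the other. Any two linear extensions of a finite poset are related by exchanges of adjacent incomparable elements. It follows that the order on $E(f)$ is generated by the wires.

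\smallskip
\emph{Collapsing an occurrence.} Return to $f=c[p]$. Let $\pi:E(f)\to E(c)$ be the identity on $E^\circ(c)$ and send $E(p)$ to the event $x$. Let $\rho$ be the section of $\pi$ that sends $x$ to the last event of \eqref{inner}, which we call the \emph{root} of the occurrence. We claim that
\begin{equation}\label{adj}
\pi\mbox{ and }\rho\mbox{ preserve order, and }\ \pi(e)\leq y\iff e\leq\rho(y).
\end{equation}

Substituting $p$ into a factorisation of $c$ gives a factorisation of $f$. So $\pi^{-1}$ preserves down-sets, that is, $\pi$ preserves order.

The vertices of \eqref{inner} have the form $C[v]$ with $v$ rooted, and have events $E^\circ(C)\sqcup E(v)$. Every edge carries the first summand. The last edge consumes the whole of the second summand and produces the whole of $E(t(p))$. Each earlier edge produces something in the second summand, since $t(g_i)$ is rooted, and this must be consumed by a later edge of \eqref{inner}. So every event in $E(p)$ lies below the root, that is, $e\leq\rho\pi(e)$ for all $e$.

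Finally consider a wire of $c$. If neither end is $x$, it is still a wire of $f$. A wire from $x$ becomes a wire from the root. A wire to $x$ becomes a wire to some event of $E(p)$, which lies below the root. So $\rho$ preserves order. Since $\pi\rho=1$, the claim follows.

\smallskip
\emph{Proof of (3).} If $c=g\circ h$, then $c[p]$ is $g\circ h[p]$ when $g\neq x$ and $p\circ h$ when $g=x$; both are rooted. Conversely suppose $c[p]$ is rooted. By \eqref{adj}, applied to its trivial occurrence in itself, it has a greatest event. So all paths representing it end with the same edge, and this edge has trivial context. But the path constructed above ends with an edge having the same context as the last edge of the path for $c$. Hence $c$ is rooted.

\smallskip
\emph{Proof of (2).} A context with $r$ holes for $f$ is an occurrence $c$ of $p_1$ in $f$, together with a context in $S[x]$ with $r-1$ holes for $c$. So by induction on $r$ it suffices to prove the following, for $f=c[p]$ and a rooted $k$-cell $q$ of $FS$.
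\begin{quote}
Substituting $p$ for $x$ is a bijection from the occurrences of $q$ in $c$ to the occurrences of $q$ in $f$ whose support is disjoint from $E(p)$.
\end{quote}
Note that this map respects supports, by the compatibility of the maps \eqref{events}.

An occurrence of $q$, with hole $x'$, factorises uniquely as $f''\circ C[x']\circ f'$ where $f'$ consists of the events strictly below $x'$. Apply \eqref{adj} to this occurrence. We find that the occurrences of $q$ in $f$ correspond bijectively to the triples $(f',C,f'')$ such that
\[f=f''\circ C[q]\circ f'\]
and every event of $f'$ lies below the root of the displayed copy of $q$. Call such triples \emph{normal}. The same holds with $c$ in place of $f$.

Write $\dn y$ for the set of events $\leq y$. By \eqref{adj} we have $\dn\rho(y)=\pi^{-1}(\dn y)$. So a triple $(c',C,c'')$ for $c$ is normal if and only if the triple $(c'[p],C,c''[p])$ for $f$ is normal. This map on triples is injective, because factorisations are determined by down-sets and $\pi$ is surjective.

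For surjectivity, take a normal triple $(f',C,f'')$ whose support $Z$ is disjoint from $E(p)$. Its root is $\rho(y)$ for some $y$, and the factorisation is given by the down-sets
\[D_2=\dn\rho(y)=\pi^{-1}(\dn y)\qquad\mbox{and}\qquad D_1=D_2\setminus Z.\]
Both are unions of fibres of $\pi$, so $D_i=\pi^{-1}(\rho^{-1}D_i)$. The sets $\rho^{-1}D_i$ are down-sets of $E(c)$. They give a factorisation $c=c''\circ m\circ c'$ with $c'[p]=f'$, $m[p]=C[q]$ and $c''[p]=f''$. Since $Z$ is disjoint from $E(p)$, the cell $m$ has degree zero in $x$. So $m=m[p]=C[q]$, and $(c',C,c'')$ is the required triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
The functor $\Gamma^j\cl S\to\Cat_j\to\Cat_\omega$ preserves colimits, and fixes strict $j$-categories whose only isomorphisms are identities. So by Proposition~\ref{free}, both $FS$ and $FS'$ are obtained in $\Cat_\omega$ by attaching their generators in order of dimension. The attaching maps of the generators of $S$ do not involve the new generators, so the latter may be attached last.
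\end{proof}

\section{Rooted $(\infty,n)$-categories}\label{cats}

In this section we use the rooted cells as the operations of an algebraic theory, say what it means for an algebra to have weak units, and compare the result with $\Cat_n$.

\subsection{Definitions}

Let $\cl R$ be the category whose objects are rooted computads, and whose morphisms $S\to T$ are the strict functors $FS\to FT$ sending $k$-generators to rooted $k$-cells. Such functors preserve all rooted cells, so they can be composed. Let $\cl R_{\mathrm f}$ be the full subcategory of finite computads. Note that $S[x]$ is the pushout in $\cl R$ of $S\leftarrow\partial D_k\to D_k$.

\begin{definition}
A \emph{rooted algebra} is a functor $A:\cl R_{\mathrm f}^{\mathrm{op}}\to\Set$ such that $A(\emptyset)$ is a point and each map
\[A(S[x])\lra A(S)\times_{A(\partial D_k)}A(D_k)\]
is a bijection. A morphism of rooted algebras is a natural transformation.
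\end{definition}

Explicitly, the sets $A(D_k)$ form a globular set, and $A(S)$ is the set of \emph{labellings} of the generators of $S$ by cells with matching boundaries. Each rooted $k$-cell of $FS$ gives a composition function $A(S)\to A(D_k)$. Functoriality says that two iterated rooted composites are equal whenever they are equal in free strict $\omega$-categories. There are no identities, since an identity is not rooted. We write $A(s,t)$ for the set of cells $s\to t$.

For example, the rooted cells of $FS$ form a rooted algebra $RS=\cl R(-,S)$. It is free: since $S$ is the filtered union of its finite rooted subcomputads, a morphism $RS\to A$ is a labelling of the generators of $S$ in $A$.

To discuss units we need composites with one variable argument. For $k\geq1$, an \emph{operation on $k$-cells} of $A$ consists of a finite computad $T$, a labelling of $T$ in $A$, and a rooted $k$-context $c$ in $T$ with one hole. It defines a function
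\[\phi:A(s,t)\lra A(s',t'),\]
and we refer to the whole operation as $\phi$. We need two kinds of example.

\begin{itemize}
\item The operations of \emph{composition with} a $k$-cell $w$ are those of the forms
\[z\mapsto w\circ z\qquad\mbox{and}\qquad z\mapsto z\circ C[w].\]
That is, $c$ is $\bar w\circ x$ or $x\circ C[\bar w]$, where $\bar w$ is a generator of $T$ labelled $w$ and $C$ is a rooted $(k-1)$-context.

\item Given $\phi$, cells $a',a\in A(s,t)$ and a $(k+1)$-cell $u:\phi(a)\to b$, the \emph{derivative of $\phi$ along $u$} is the operation on $(k+1)$-cells
\[A(a',a)\lra A(\phi(a'),b),\qquad y\mapsto u\circ\phi(y).\]
Formally, we adjoin to $T$ generators labelled $a',a,b,u$ and take the context $u\circ c[y]$. This is rooted although $c[y]$ need not be.
\end{itemize}

For the rest of the paper we fix $n\geq0$.

\begin{definitions}
The first two notions are defined by descending induction on $k\geq1$.
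\begin{itemize}
\item An operation $\phi$ on $k$-cells is \emph{essentially surjective} if for each $b$ in its codomain there are a cell $a$ and an equivalence $\phi(a)\to b$.
\item A $k$-cell $w:s\to t$ is an \emph{equivalence} if $k>n$, or if $k\leq n$ and both
\[-\circ w:A(t,s)\to A(s,s)\qquad\mbox{and}\qquad w\circ-:A(t,s)\to A(t,t)\]
are essentially surjective.
\item An operation is \emph{balanced} if it and all its iterated derivatives along equivalences are essentially surjective.
\end{itemize}
\end{definitions}

\begin{definition}
A \emph{rooted $(\infty,n)$-category} is a rooted algebra in which
\begin{enumerate}
\item for every cell $a$ there is an equivalence $a\to a$, and
\item every operation of composition with an equivalence is balanced.
\end{enumerate}
With the morphisms of rooted algebras that preserve equivalences, these form a category $\RCat_n$. A morphism $f:A\to B$ of $\RCat_n$ is a \emph{weak equivalence} if, for all $k\geq0$, all parallel $(k-1)$-cells $s,t$ of $A$ and all $b\in B(fs,ft)$, there are $a\in A(s,t)$ and an equivalence $fa\to b$.
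\end{definition}

\subsection{Realisation and covers}

A morphism of rooted algebras $f:A'\to A$ is a \emph{fibrewise surjection} if each map $A'(s,t)\to A(fs,ft)$ is surjective, including the map on $0$-cells.

\begin{lemma}\label{surj}
A fibrewise surjection $f:A'\to A$ preserves and reflects equivalences. If one of $A',A$ is a rooted $(\infty,n)$-category then so is the other, and $f$ is a weak equivalence.
\end{lemma}

\begin{proof}
An operation $\phi'$ of $A'$ has an image $f\phi'$ in $A$. Suppose that $f$ preserves and reflects equivalences of dimension $k+1$, as it does for $k\geq n$. By lifting the cells involved, we see that an operation $\phi'$ on $k$-cells is essentially surjective if and only if $f\phi'$ is. So $f$ preserves and reflects equivalences of dimension $k$, and hence of all dimensions.

It follows that the derivatives of $f\phi'$ along equivalences are exactly the images of those of $\phi'$. So $\phi'$ is balanced if and only if $f\phi'$ is. Finally every cell and every labelling in $A$ can be lifted to $A'$, one generator at a time, so every operation of $A$ is an image. The remaining assertions follow.
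\end{proof}

Every rooted algebra $A$ has a natural fibrewise surjection $\varepsilon:RQA\to A$. The computad $QA$ is built one dimension at a time: it has a $k$-generator $s\to t$ for each parallel pair of rooted $(k-1)$-cells $s,t$ and each element of $A(\varepsilon s,\varepsilon t)$.

Call a computad $S$ \emph{admissible} if $RS$ is a rooted $(\infty,n)$-category. Let $\cl A$ be the category of admissible computads and the morphisms of $\cl R$ that preserve equivalences. By Lemma~\ref{surj} we have functors
\[R:\cl A\lra\RCat_n\qquad\mbox{and}\qquad Q:\RCat_n\lra\cl A,\]
and natural weak equivalences $RQA\to A$ and $QRS\to S$.

\begin{definitions}\
\begin{itemize}
\item For admissible $S$, let $FS\to\|S\|$ be the universal functor to an $(\infty,n)$-category that inverts the equivalences of $RS$. The \emph{realisation} of a rooted $(\infty,n)$-category $A$ is $|A|=\|QA\|$.
\item Let $S$ be any rooted computad and $\cl C\in\Cat_n$. A functor $\gamma:FS\to\cl C$ is a \emph{cover} if, for all $k\geq0$ and all parallel rooted $(k-1)$-cells $s,t$, every object of $\cl C(\gamma s,\gamma t)$ is equivalent to the image of a rooted cell $s\to t$.
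\end{itemize}
\end{definitions}

Observe that, for a cover, every functor $\partial D_k\to\cl C$ or $D_k\to\cl C$ is equivalent to one given by rooted cells. This follows by induction on $k$.

\subsection{$\RCat_n$ is a model of $(\infty,n)$-categories}

We now prove the main result. We use the following criterion, which is \cite[Key Lemma 1.3.6]{hin1}; it also follows from \cite[Theorem 3.8]{mg}.

\begin{theorem}\label{key}
Let $\Phi:\cl A\to\cl D$ be a functor from a category to an $\infty$-category. Suppose that for all $r\geq0$ the fibres of $\mathrm{Fun}([r],\cl A)\to\mathrm{Fun}([r],\cl D)$ are weakly contractible. Then $\Phi$ exhibits $\cl D$ as the localisation of $\cl A$ at the morphisms that $\Phi$ sends to equivalences.
\end{theorem}

The idea is that a cover of $\cl C$ is the same thing as a presentation of $\cl C$ as $\|S\|$, and that covers are essentially unique. We prove the following statements.

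\begin{proposition}\label{covadm}
If $\gamma:FS\to\cl C$ is a cover, then the equivalences of $RS$ are precisely the rooted cells inverted by $\gamma$, and $S$ is admissible.
\end{proposition}

\begin{proposition}\label{admcov}
If $S$ is admissible, then $FS\to\|S\|$ is a cover.
\end{proposition}

\begin{proposition}\label{weq}
A cover $FS\to\cl C$ induces an equivalence $\|S\|\to\cl C$. A morphism $f$ of $\RCat_n$ is a weak equivalence if and only if $|f|$ is an equivalence.
\end{proposition}

\begin{proposition}\label{contr}
Given $\cl C_\bullet:[r]\to\Cat_n$, let $\cl J$ be the $\infty$-category of functors $S_\bullet:[r]\to\cl R$ equipped with a natural transformation $FS_\bullet\to\cl C_\bullet$ whose components are covers. Then $\cl J$ is weakly contractible.
\end{proposition}

\begin{theorem}\label{main}
The realisation functor $\RCat_n\to\Cat_n$ exhibits the $\infty$-category of $(\infty,n)$-categories as the localisation of $\RCat_n$ at the weak equivalences.
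\end{theorem}

Call a rooted algebra \emph{$m$-dimensional} if its cells above dimension $m$ merely record equality; that is, for parallel cells $s,t$ of dimension at least $m$, the set $A(s,t)$ is a point if $s=t$ and is empty otherwise.

\begin{corollary}\label{trunc}
For $m\geq n$, the localisation of the category of $m$-dimensional rooted $(\infty,n)$-categories at the weak equivalences is the $\infty$-category of $(m,n)$-categories. In particular we obtain the weak $n$-categories when $m=n$, and the homotopy $m$-types when $n=0$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{covadm}]
The first assertion is clear above dimension $n$. Suppose it holds in dimension $k+1$. Since $\gamma$ is a cover, parallel rooted $k$-cells are then joined by an equivalence if and only if their images are equivalent. So, for a $k$-cell $w:s\to t$, the two operations in the definition of equivalence are essentially surjective if and only if the corresponding functors $-\circ\gamma w$ and $\gamma w\circ-$ are. This holds precisely when $\gamma w$ is invertible.

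Lifting the identity on $\gamma a$ now gives an equivalence $a\to a$.

An operation of $RS$ has a context $c$ in $S$, and so gives a strict functor $c[-]:FS(s,t)\to FS(s',t')$. Call the operation \emph{good} if there is an equivalence
\[\Phi:\cl C(\gamma s,\gamma t)\lra\cl C(\gamma s',\gamma t')\qquad\mbox{with}\qquad\Phi\gamma\simeq\gamma\,c[-].\]
Composition with an equivalence $w$ is good, since $\gamma$ inverts $w$ and $C[w]$. A good operation is essentially surjective, since $\gamma$ is a cover. Its derivative along an equivalence $u$ is good, using the action of $\Phi$ on a hom followed by composition with $\gamma u$. So good operations are balanced.
\end{proof}

For the next proof we recall how localisations are computed. Let $\cl V_0\subseteq\Cat_\omega$ consist of the empty and terminal objects, and let $\cl V_{r+1}$ consist of the objects whose homs lie in $\cl V_r$. Each $\cl V_r$ is a reflective exponential ideal, and $\cl V_{r+1}$ is the $\infty$-category of $\cl V_r$-enriched categories. For $N>n$, the objects of $\cl V_N\cap\Cat_n$ are the $(N-1,n)$-categories. Given a set $M$ of cells of $X$, let $X\to L_r(X,M)$ be the universal functor to an object of $\cl V_r$ that inverts $M$. We use two standard facts.

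\begin{itemize}
\item[(L1)] Suppose $M$ contains the identities and is closed under all compositions. Then $L_{r+1}(X,M)$ is obtained by first replacing each hom $X(a,b)$ by $L_r(X(a,b),M)$, and then inverting the $1$-cells of $M$ in the resulting $\cl V_r$-category. Indeed $L_r$ preserves products of such pairs, since $\cl V_r$ is an exponential ideal and a cell of a functor category is invertible when its components are; and a product-preserving localisation acts on enriched categories through their homs \cite[Section 5.7]{gh}.

\item[(L2)] If $\cl D$ is a $\cl V_r$-category and $M$ is a set of $1$-cells, then the map of presheaves $\cl D(-,t)\to\cl D[M^{-1}](-,t)$ on $\cl D$ is the reflection into the presheaves that invert $M$. This follows from the enriched Yoneda lemma \cite{hin2}, since these are the presheaves on $\cl D[M^{-1}]$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{admcov}]
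The idea is to invert the equivalences one dimension at a time, from the top downwards. In order to have a top dimension we fix $N>n$ and work in $\cl V_N$.

Let $M$ be the closure under all compositions of the equivalences of $RS$ and the identities of $FS$. By interchange, a $k$-cell of $M$ is a composite under $\circ$ of cells $C[w]$, where $w$ is a $k$-dimensional equivalence. For $0\leq k\leq N$ and parallel $(k-1)$-cells $s,t$ of $FS$, put
\[H_{s,t}=L_{N-k}(FS(s,t),M).\]
Let $I_{s,t}\subseteq H_{s,t}$ be the full subcategory on the images of the rooted $k$-cells. It is empty unless $s$ and $t$ are rooted. For an operation with context $c$, the functor $c[-]$ preserves $M$ and preserves rooted $k$-cells, so it induces a functor $I_{s,t}\to I_{s',t'}$. We prove the following by descending induction on $k$, for $1\leq k\leq N$.

\begin{itemize}
\item[$(a_k)$] Every balanced operation on $k$-cells induces an equivalence $I_{s,t}\to I_{s',t'}$.
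\item[$(b_k)$] For rooted $(k-1)$-cells $s,t:p\to q$, the composite
\[I_{s,t}\subseteq H_{s,t}\lra H_{p,q}(s,t)\]
is an equivalence.
\end{itemize}

\emph{Proof of $(a_k)$.} Let $\phi$ be balanced. The induced functor is essentially surjective because $\phi$ is. When $k=N$ both sides are empty or terminal, and this is enough. When $k<N$, take rooted $a',a:s\to t$ and an equivalence $u:\phi(a)\to\phi(a)$. By $(b_{k+1})$ the composite
\[H_{s,t}(a',a)\lra H_{s',t'}(\phi a',\phi a)\xrightarrow{\ u\circ-\ }H_{s',t'}(\phi a',\phi a)\]
is identified with the functor $I_{a',a}\to I_{\phi a',\phi a}$ induced by the derivative of $\phi$ along $u$. This is an equivalence by $(a_{k+1})$. Since $u$ is invertible in $H_{s',t'}$, the first map is an equivalence. So the functor induced by $\phi$ is fully faithful.

\emph{Proof of $(b_k)$.} Let $\cl D$ be the $\cl V_{N-k}$-category whose objects are all the $(k-1)$-cells $p\to q$, with homs $\cl D(v,v')=H_{v,v'}$. By (L1) we have $H_{p,q}=\cl D[M^{-1}]$. A rooted cell remains rooted after precomposition with any cell. So the full subcategories $I_{v,t}$ form a subpresheaf
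\[\iota:I_{-,t}\lra\cl D(-,t).\]

We claim that $I_{-,t}$ inverts $M$. Consider a cell $C[w]:v\to v'$, with $w$ an equivalence. By \eqref{bdry} either neither end is rooted, and both values of the presheaf are empty, or both ends are rooted. In the latter case the map $I_{v',t}\to I_{v,t}$ is induced by the balanced operation $z\mapsto z\circ C[w]$, so it is an equivalence by $(a_k)$.

Now choose an equivalence $e:t\to t$. Since $e\circ z$ is rooted for every $z$, we have maps of presheaves
\[I_{-,t}\xrightarrow{\ \iota\ }\cl D(-,t)\xrightarrow{\ e\circ-\ }I_{-,t}\xrightarrow{\ \iota\ }\cl D(-,t).\]
The composite of the first two is an equivalence by $(a_k)$. The composite of the last two is the map of representables given by $e\in M$, so it is inverted by the reflection in (L2). By the two-out-of-six property, that reflection inverts $\iota$. But it fixes $I_{-,t}$, so $I_{-,t}\to\cl D[M^{-1}](-,t)$ is an equivalence. Evaluating at $s$ gives $(b_k)$.

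\emph{Conclusion.} Let $H=L_N(FS,M)$. Every object of $H$ comes from $FS$. Applying $(b_1),\ldots,(b_k)$ in turn, we get $I_{s,t}\simeq H(s,t)$ for all parallel rooted $(k-1)$-cells with $k\leq N$. So $FS\to H$ satisfies the condition for a cover in dimensions up to $N$. In particular each cell of $H$ of dimension $k$, with $n<k\leq N$, comes from an equivalence of $RS$ and is therefore invertible. The cells above dimension $N$ are invertible as well, so $H$ lies in $\Cat_n$.

By its universal property, $H$ is thus the reflection of $\|S\|$ into $(N-1,n)$-categories. This reflection truncates the spaces of $n$-cells, and for $k<N$ it does not change the equivalence classes of $k$-cells with a given boundary. So $FS\to\|S\|$ satisfies the condition for a cover in dimensions below $N$. Since $N$ was arbitrary, it is a cover.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weq}]
A functor of $(\infty,n)$-categories is an equivalence if and only if it is essentially surjective on objects and on all iterated homs. For $n=0$ this is Whitehead's theorem, and the general case follows by induction on $n$.

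Suppose given covers $\gamma:FS\to\cl C$ and $\gamma':FS'\to\cl C'$, a morphism $g:S\to S'$ of $\cl R$, and a functor $G:\cl C\to\cl C'$ with $G\gamma\simeq\gamma'g$. Every parallel pair in $\cl C$ comes from rooted cells, up to equivalence. So by the criterion above and Proposition~\ref{covadm}, $G$ is an equivalence if and only if $Rg$ is a weak equivalence.

By Proposition~\ref{admcov} we may apply this with $g$ the identity and $G:\|S\|\to\cl C$, which gives the first assertion. For the second we take $g=Qf$. It remains to note that $f$ is a weak equivalence if and only if $RQf$ is, by lifting cells along the two maps $\varepsilon$ and using Lemma~\ref{surj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contr}]
First, any functor $FS\to\cl C$ extends to a cover. For $k=0,1,\ldots$ in turn, we adjoin a $k$-generator for each parallel pair of rooted $(k-1)$-cells and each equivalence class of $k$-cells between their images; the functor extends by Theorem~\ref{coh}. In the same way any morphism $RS\to A$ extends to a fibrewise surjection.

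Call a diagram of computads, indexed by a finite poset $Z$, \emph{cellular} if it arises as follows. There is a single computad, each of whose generators is assigned to an element of $Z$, and the value at $z$ is the subcomputad consisting of the generators assigned to elements $\leq z$. By Theorem~\ref{coh}, the corresponding diagram in $\Cat_\omega$ is built by attaching cells, each of which appears at one element of $Z$ and at everything above it. Its colimit over a down-set is therefore built by attaching the cells assigned to that down-set. So the union of the values over a down-set is their colimit, both in $\cl R$ and in $\Cat_\omega$.

Now let $P$ be a finite poset, possibly empty, and consider a functor $P\to\cl J$. This is a diagram $S:P\times[r]\to\cl R$ with natural covers $FS_{a,i}\to\cl C_i$. We construct a cellular diagram $S'$ and a transformation $S'\to S$ whose components are fibrewise surjections. Taking the elements $z$ of $P\times[r]$ along a linear extension, we map the union of the $S'_y$ for $y<z$ to $S_z$, and extend this map to a fibrewise surjection. The composites $FS'_{a,i}\to\cl C_i$ are covers. So $S'$ defines a functor $P\to\cl J$ with a natural transformation to the given one.

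Adjoin a greatest element $\top$ to $P$. We extend $S'$, with its transformation to $\cl C_\bullet$, over $(\top,0),\ldots,(\top,r)$ in this order. At the stage $(\top,i)$ the union $U$ of the values at smaller elements is their colimit in $\Cat_\omega$, so we obtain a compatible functor $FU\to\cl C_i$. We extend it to a cover, and take this as the new value.

Thus every functor from a finite poset to $\cl J$ is homotopic to one that extends over a cone. Taking $P$ empty shows that $\cl J$ is non-empty. By subdivision, every map from a sphere to the classifying space of $\cl J$ is represented by a functor from a finite poset. So $\cl J$ is weakly contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{covadm}, \ref{admcov} and \ref{weq}, and the universal property of $\|S\|$, the $\infty$-category $\cl J$ is the fibre over $\cl C_\bullet$ of
\[\|-\|:\mathrm{Fun}([r],\cl A)\lra\mathrm{Fun}([r],\Cat_n).\]
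So by Proposition~\ref{contr} and Theorem~\ref{key}, $\Cat_n$ is the localisation of $\cl A$ at the morphisms inverted by $\|-\|$. By the proof of Proposition~\ref{weq} these are the weak equivalences. Finally $Q$ and $R$ are inverse up to natural weak equivalences, so they induce an equivalence between the localisations of $\RCat_n$ and of $\cl A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trunc}]
Let $\cl A_m\subseteq\cl A$ be the full subcategory of those $S$ for which $\|S\|$ is an $(m,n)$-category. The fibres in Theorem~\ref{key} are unchanged, so the localisation of $\cl A_m$ is the $\infty$-category of $(m,n)$-categories.

If $A$ is $m$-dimensional, then any two parallel cells of $RQA$ of dimension greater than $m$ are joined by a cell. By Proposition~\ref{admcov} the same holds in $|A|$, so $QA$ lies in $\cl A_m$.

Conversely, for $S\in\cl A_m$ and finite $T$ put
\[\tau S(T)=\cl R(T_{<m},S)\times_{\Map(FT_{<m},\|S\|)}\Map(FT,\|S\|).\]
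By Theorem~\ref{coh}, this functor of $T$ sends the attachment of a $k$-generator to a pullback. The fibres are the sets $RS(s,t)$ for $k<m$, the discrete spaces of $m$-cells of $\|S\|$ for $k=m$, and equality relations for $k>m$. So $\tau S$ takes values in sets and is an $m$-dimensional rooted algebra. By Proposition~\ref{admcov} the natural map $RS\to\tau S$ is a fibrewise surjection. By Lemma~\ref{surj}, $\tau$ is therefore a functor to $m$-dimensional rooted $(\infty,n)$-categories that preserves weak equivalences.

We have natural weak equivalences $S\leftarrow QRS\to Q\tau S$. For $m$-dimensional $A$, the map $RQA\to\tau QA$ is bijective below dimension $m$, and identifies two $m$-cells just when they are joined by a cell, in which case they have the same image in $A$. So $\varepsilon$ factors through a natural fibrewise surjection $\tau QA\to A$. Hence $Q$ and $\tau$ induce inverse equivalences of localisations.
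\end{proof}

\end{document}
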